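\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\Nij}{\mathcal N}
\newcommand{\Kn}{\operatorname{Knot}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Reconstructing a $G_2$-manifold\\[2mm] from its knot space}
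\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The space of knots in a $G_2$-manifold and the space of surfaces in a
$\Spin(7)$-manifold carry natural almost complex structures. We prove
that they satisfy a twistor correspondence: every biholomorphism
between open subsets of two such spaces is locally induced by a
conformal isomorphism of the manifolds. In the $G_2$ case we also
recover the holonomy condition and the associative submanifolds from
the Nijenhuis tensor.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The knot space as a twistor space}

A twistor construction turns a special geometric structure into a
complex one, in such a way that the original structure can be
recovered. Verbitsky proposed two constructions for $G_2$-geometry,
both modelled on 3-manifolds. The first is a CR-structure on the unit
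sphere bundle \cite{V1}, after LeBrun \cite{LeB}. The second is the
space of knots \cite{V2}, after Brylinski \cite{Bry} and Lempert
\cite{Lem}. Reconstruction is among the benefits that \cite{V2} hopes
to obtain from an octonionic twistor space. In this paper we prove
that the knot space does determine the manifold, and that an
arbitrarily small open subset of it determines the geometry near a
knot.

\begin{definition}
An {\bf exceptional manifold} is a connected manifold $M$ of dimension
$r+6$ with an $(r+2)$-form $\Phi$ of one of the following two kinds.
\begin{description}
\item[$r=1$:] $\Phi=\phi$ is a $G_2$-structure, that is, a 3-form
whose stabilizer at each point is the compact group $G_2$.
\item[$r=2$:] $\Phi$ is the Cayley 4-form of a $\Spin(7)$-structure.
\end{description}
We write $g$ for the induced metric and $\nabla$ for its Levi-Civita
connection. The structure is {\bf torsion-free} if $\nabla\Phi=0$;
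then the holonomy of $g$ lies in $G_2$ or in $\Spin(7)$. This
condition is not assumed unless it is stated.
\end{definition}

\begin{definition}
A {\bf knot} in $M$ is a closed, connected, oriented, embedded
submanifold $S$ of dimension $r$. The knots form a Fr\'echet manifold
$\Kn(M)$, whose tangent space at $S$ is the space of sections of the
normal bundle $N=NS$ (see \cite{KM}). If $e_1,\dots,e_r$ is an
oriented orthonormal frame of $S$, the formula
\[
 g(JX,Y)=\Phi(e_1,\dots,e_r,X,Y)
\]
defines a complex structure $J$ on $N$. Applied to sections, it makes
$\Kn(M)$ an almost complex manifold \cite{Mov,LL}. A smooth map of
almost complex manifolds is {\bf holomorphic} if its differential is
complex linear. A {\bf biholomorphism} is a holomorphic
diffeomorphism.
\end{definition}

\begin{definition}
An open embedding $F$ of exceptional manifolds is {\bf conformal} if
$F^*\Phi'=\lambda\Phi$ for a nowhere vanishing function $\lambda$,
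required to be positive when $r=2$. It is a {\bf homothety} if
$\lambda$ is constant. We denote by $F_*S$ the knot $F(S)$, with the
orientation induced by $F$ if $\lambda>0$ and with the opposite one if
$\lambda<0$.
\end{definition}

It is immediate that $F_*$ is holomorphic. Our main theorem is the
converse.

\begin{theorem}\label{main}
Let $M,M'$ be exceptional manifolds and let $\Psi:U\to U'$ be a
biholomorphism between open subsets of $\Kn(M)$ and $\Kn(M')$. Then
for every $S_0\in U$ there is a conformal embedding $F$ of a
neighbourhood of $S_0\subset M$ into $M'$ such that $\Psi(S)=F_*S$ for
all knots $S$ close to $S_0$. If both structures are torsion-free,
then $F$ is a homothety.
\end{theorem}

No locality is assumed for $\Psi$: a priori, each point of $\Psi(S)$
could depend on the whole of $S$. Theorem \ref{main} is proved in
Section \ref{sec:main}, together with the following corollary. Let
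$\Kn_0(M)$ be the connected component containing the small round
$r$-spheres.

\begin{corollary}\label{global}
\begin{description}
\item[(i)] The biholomorphisms $\Kn_0(M)\to\Kn_0(M')$ are exactly the
maps $F_*$, where $F:M\to M'$ is a conformal diffeomorphism.
\item[(ii)] Two complete, simply connected, torsion-free exceptional
manifolds are homothetic if and only if their knot spaces contain
biholomorphic non-empty open subsets.
\end{description}
\end{corollary}

\subsection{Holonomy and associative submanifolds}

By Theorem \ref{main}, every conformally invariant property of $M$ is
encoded in $J$. For $G_2$-structures we can say where the principal
ones are found.

Let $N\otimes\C=N^{1,0}\oplus N^{0,1}$ be the decomposition into the
$i$- and $(-i)$-eigenspaces of $J$. The {\bf Nijenhuis tensor} of
$\Kn(M)$ is $\Nij(X,Y)=[X,Y]^{1,0}$, for vector fields $X,Y$ of type
$(0,1)$. We show in Proposition \ref{nij} that at a knot $S$
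\[
 \Nij(X,Y)=\tfrac i2\,\D(X\wedge Y),
\]
where $X\wedge Y$ is the pointwise product and
$\D:\Gamma(\Lambda^2N^{0,1})\to\Gamma(N^{1,0})$ is a first order
elliptic operator on $S$.

\begin{definition}
Let $r=1$. The local solutions of $\D V=0$ form a local system of rank
3 on the circle $S$. Its monodromy, defined up to conjugation, is the
{\bf Nijenhuis monodromy} $\Mon(S)\in GL(3,\C)$. The knot $S$ is
{\bf non-degenerate} if $1$ is not an eigenvalue of $\Mon(S)$;
equivalently, if $\D$ is invertible.
\end{definition}

Since $\D$ is determined by $\Nij$, the monodromy does not change when
$\phi$ is multiplied by a positive function.

\begin{theorem}\label{holonomy}
Let $(M,\phi)$ be a 7-manifold with a $G_2$-structure.
\begin{description}
\item[(i)] A positive multiple $f\phi$, $f\in C^\infty(M)$, is closed
if and only if $\det\Mon(S)=1$ for all knots $S$.
\item[(ii)] A positive multiple $f\phi$ is torsion-free if and only if
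$\Mon(S)$ is conjugate to an element of $SU(3)$ for all knots $S$.
\end{description}
\end{theorem}

Recall that a 3-dimensional submanifold of $M$ is {\bf associative} if
its tangent spaces are closed under the vector product, which is given
by $g(a\times b,c)=\phi(a,b,c)$.

\begin{theorem}\label{subvar}
Let $(M,\phi)$ be a 7-manifold with a $G_2$-structure.
\begin{description}
\item[(i)] The non-degenerate knots form an open dense subset of
$\Kn(M)$.
\item[(ii)] Let $\{S_z\}$ be a holomorphic family of non-degenerate
knots over a complex manifold of any finite dimension. The natural map
from its total space to $M$ has rank 1 or 3 at each point. Near a point
of rank 3, its image is an associative submanifold.
\item[(iii)] Every holomorphic map from a connected open subset of
$\Kn(M)$ to a finite-dimensional almost complex manifold is constant.
\end{description}
\end{theorem}

Theorems \ref{holonomy} and \ref{subvar} are proved in Section
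\ref{sec:mon}.

\begin{remark}
Conversely, the knots contained in an associative submanifold form an
almost complex submanifold of $\Kn(M)$, namely Brylinski's knot space
of a 3-manifold. The relation between holomorphic \emph{curves} in
$\Kn(M)$ and associative submanifolds is due to Lee and Leung
\cite{LL}; in (ii) the dimension of the base is arbitrary.
Non-degeneracy is needed there: for a Calabi--Yau threefold $X$, the
circles $S^1\times\{x\}$ form a holomorphic family which fills
$S^1\times X$. Holomorphic families of knots in 3-manifolds are studied
in \cite{DR}.
\end{remark}

\begin{remark}
Our proofs work because $\Nij$ is far from zero. This is incompatible
with the formal integrability stated in \cite{V2} and \cite{FL1} for
torsion-free $G_2$- and $\Spin(7)$-structures, so we derive the formula
for $\Nij$ in full. It is a tool here, not the aim. Movshev \cite{Mov}
had already observed that the analogous structure on the space of based
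paths is not integrable, because it contains the octonionic $S^6$.

The proof of Theorem \ref{main} uses two classical ideas. One is the
recovery of a manifold from an algebra of sections, as in \cite{PS}.
The other is B\"acklund's theorem that contact transformations in
codimension at least two are point transformations (see \cite{Olv}).
\end{remark}

\begin{remark}
We do not obtain a twistor description of instantons, which was a
further goal of \cite{V1}. The description given there rests on the
assertion that a form in $\Lambda^2_{14}$ has type $(1,1)$ on every
hyperplane, and this assertion fails. For
\[
\phi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},
\]
the form $2e^{23}-e^{45}-e^{67}\in\Lambda^2_{14}$ has type
$(2,0)+(0,2)$ on $e_2^\perp$. See \cite{FL2} for a further study of the
CR twistor space. No result of \cite{V1,V2,FL1} is used below.
\end{remark}

\section{The actions of $G_2$ and $\Spin(7)$}

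In this section $\Phi$ is a constant exceptional form on $\R^{r+6}$,
and $G$ is its stabilizer. All forms, and the metric, are extended
complex multilinearly. The following facts are standard
\cite{HL,Br}.

\begin{claim}\label{types}
\begin{description}
\item[(a)] Let $r=1$, $\psi=*\phi$, let $t$ be a unit vector and
$N=t^\perp$. The forms $\phi|_N$ and $\iota_t\psi|_N$ have type
$(3,0)+(0,3)$, the form $\iota_t\phi|_N$ has type $(1,1)$, and
$\psi|_N$ has type $(2,2)$. On $\Lambda^3N^{0,1}$ one has $\phi\ne0$
and $\iota_t\psi=\epsilon i\phi$, for a universal sign $\epsilon$.
\item[(b)] Let $r=2$ and let $e_1,e_2$ be orthonormal. Then
$\Phi=e_1^\flat\wedge\phi+\psi$ for a $G_2$-form $\phi$ on $e_1^\perp$.
The complex structure on $\langle e_1,e_2\rangle^\perp$ is that of (a)
with $t=e_2$.
\item[(c)] The group $G$ acts transitively on the pairs $(P,\ell)$,
where $P$ is an oriented $r$-plane and $\ell\subset P^\perp$ is a
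complex line. The planes $P\oplus\ell$ are exactly the calibrated
(associative or Cayley) $(r+2)$-planes.
\end{description}
\end{claim}

\begin{lemma}\label{conf}
Let $L\in GL(r+6,\R)$. Suppose that for all $P$ in a non-empty open set
of oriented $r$-planes, the induced map $\R^{r+6}/P\to\R^{r+6}/LP$ is
complex linear for one of the two orientations of $LP$. Then
$L\in\R^*\cdot G$.
\end{lemma}

\noindent{\bf Proof:}
Let $\mathrm{Cal}$ be the set of unoriented calibrated planes. It is a
compact connected real analytic submanifold of the Grassmannian. By
Claim \ref{types}(c), $L$ maps a non-empty open subset of
$\mathrm{Cal}$ into $\mathrm{Cal}$. By analyticity it maps all of
$\mathrm{Cal}$ into itself, hence onto itself.

The stabilizer $H$ of $\mathrm{Cal}$ is a closed subgroup containing
$\R^*\cdot G$. As a $G$-module,
\[
 \mathfrak{gl}(r+6)=\R\oplus\g\oplus\g^\perp\oplus S^2_0 ,
\]
where $\g^\perp$ is the complement of $\g$ in $\mathfrak{so}(r+6)$. The
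summands are irreducible, of dimensions $1,14,7,27$ or $1,21,7,35$. If
the Lie algebra of $H$ contained $\g^\perp$ or $S^2_0$, it would
contain $\mathfrak{so}(r+6)$. This is impossible, since the orthogonal
group is transitive on $(r+2)$-planes. So this Lie algebra is
$\R\oplus\g$, and $L$ normalizes $G$. All automorphisms of $G$ are
inner, and its centralizer is $\R^*$. The lemma follows.
\hfill$\blacksquare$

\medskip

The next lemma is the linear algebra behind B\"acklund's theorem.

\begin{lemma}\label{backlund}
Let $I\subset\R^r\oplus\Hom(\R^r,\R^6)$ be a subspace of dimension at
least $6r$ such that $\xi(b)=\zeta(a)$ for all $(a,\xi),(b,\zeta)\in I$.
Then $I=\Hom(\R^r,\R^6)$.
\end{lemma}

\noindent{\bf Proof:}
Let $k$ be the dimension of the projection of $I$ to $\R^r$. If
$(0,\xi)\in I$, then $\xi$ vanishes on this projection. Therefore
$6r\le\dim I\le k+6(r-k)$, and $k=0$. \hfill$\blacksquare$

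\medskip

Let $r=1$, and let $Q$ be the bundle over $S^6$ with fibre
$(t^\perp)^{1,0}$ at $t$. We give it the connection obtained by
orthogonal projection from the trivial bundle with fibre $\C^7$.

\begin{lemma}\label{sphere}
At each point of $S^6$, the values of the curvature of $Q$ span
$\mathfrak{su}(3)$. The holonomy group of $Q$ is $SU(3)$.
\end{lemma}

\noindent{\bf Proof:}
The connection is unitary and $G_2$-invariant. It preserves the volume
form $\phi|_Q$, because $\phi(a,V_1,V_2)=0$ when $V_1,V_2\in Q_t$ and
$a\in\C t\oplus\overline{Q}_t$. By invariance under the stabilizer
$SU(3)$ of $t$, the values of the curvature span an ideal of
$\mathfrak{su}(3)$. This ideal is non-zero, since $Q\cong TS^6$ is not
trivial. Now apply the Ambrose--Singer theorem. \hfill$\blacksquare$

\section{The Nijenhuis tensor of the knot space}

\begin{proposition}\label{nij}
Let $S$ be a knot in an exceptional manifold. There is a unique first
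order complex linear differential operator
$\D:\Gamma(\Lambda^2N^{0,1})\to\Gamma(N^{1,0})$ on $S$ such that
\[
 \Nij(X,Y)=\tfrac i2\,\D(X\wedge Y).
\]
Up to a bundle isomorphism, $\D$ is a connection when $r=1$ and a
Cauchy--Riemann operator when $r=2$. In particular, $\ker\D$ is
finite-dimensional, and each non-zero element of $\ker\D$ is non-zero
on a dense open subset of $S$.
\end{proposition}

\noindent{\bf Proof:}
Lift the $(0,1)$-vector fields $X,Y$ to the space of parametrized
embeddings, as normal fields. The lifts are invariant under
reparametrization, so their bracket projects to $[X,Y]$. Applied
pointwise, the Levi-Civita connection gives a torsion-free connection
on the space of embeddings. Hence the bracket of the lifts is
$\nabla_XY-\nabla_YX$.

Let $\tau=e_1\wedge\dots\wedge e_r$ be the unit tangent $r$-vector. Its
variation is
\[
 \nabla_X\tau=\sum_a e_1\wedge\dots\wedge(\nabla_{e_a}X)^\perp
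 \wedge\dots\wedge e_r .
\]
Since $Y$ has type $(0,1)$, the identity
$\Phi(\tau,Y,\cdot)=-i\,g(Y,\cdot)$ holds at every embedding.
Differentiate it along $X$ and evaluate on $Z\in N^{0,1}$. We have
$\Phi(\tau,W,Z)=i\,g(W,Z)$ for every vector $W$, so
\[
 g(\nabla_XY,Z)=\tfrac i2\big(\Phi(\nabla_X\tau,Y,Z)
 +(\nabla_X\Phi)(\tau,Y,Z)\big).
\]
Define 3-forms on $N$ by
$\rho_a(\xi,Y,Z)=\Phi(e_1,\dots,\xi,\dots,e_r,Y,Z)$, with $\xi$ in
place of $e_a$. Antisymmetrizing in $X,Y$ gives
\begin{equation}\label{eq:nij}
\begin{split}
 \tfrac2i\,g(\Nij(X,Y),Z)={}&\sum_a\Big(\rho_a((\nabla_{e_a}X)^\perp,Y,Z)
 +\rho_a(X,(\nabla_{e_a}Y)^\perp,Z)\Big)\\
 &+(\nabla_X\Phi)(\tau,Y,Z)-(\nabla_Y\Phi)(\tau,X,Z).
\end{split}
\end{equation}
For $r=1$ we have $\rho_1=\phi|_N$. For $r=2$, in the notation of Claim
\ref{types}(b), we have $\rho_2=\phi|_N$ and $\rho_1=-\iota_t\psi|_N$.
All these forms have type $(3,0)+(0,3)$, so only the $(0,1)$-parts of
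the derivatives contribute. The sum in \eqref{eq:nij} is therefore
\[
 \sum_a\rho_a\big(\nabla_{e_a}(X\wedge Y)\wedge Z\big),
\]
where $\nabla$ now denotes the connection induced on
$\Lambda^2N^{0,1}$. The remaining terms are pointwise linear in
$X\wedge Y$. This defines $\D$. It is unique because the sections
$X\wedge Y$ span $\Gamma(\Lambda^2N^{0,1})$.

The metric and a non-zero $(0,3)$-form identify $\Lambda^2N^{0,1}$ with
$N^{1,0}$. Under this identification, the leading part of $\D$ is
$\nabla_{e_1}$ for $r=1$ and $\nabla_{e_2}-\epsilon i\nabla_{e_1}$ for
$r=2$. In the second case $\ker\D$ is the space of holomorphic sections
of a bundle on a compact connected Riemann surface. The last assertion
follows in both cases. \hfill$\blacksquare$

\begin{remark}
For example, take a closed geodesic in a flat torus with its constant
$G_2$-structure, and constant vectors $Z_1,Z_2\in N^{0,1}$. Then
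$\Nij(fZ_1,Z_2)=\frac i2f'\,Z_1\times Z_2$ for every function $f$. In
Brylinski's situation $N^{0,1}$ has rank one, so $X\wedge Y$ is always
zero.
\end{remark}

The Nijenhuis tensor thus detects whether two sections are pointwise
proportional, apart from a finite-dimensional ambiguity. The next lemma
removes that ambiguity.

\begin{lemma}\label{abelian}
Let $\mathcal A\subset\Gamma(N^{0,1})$ be an infinite-dimensional
subspace on which $\Nij$ vanishes. Then $X\wedge Y=0$ for all
$X,Y\in\mathcal A$.
\end{lemma}

\noindent{\bf Proof:}
Suppose that $X\wedge Y\ne0$. This section lies in $\ker\D$, so $X$ and
$Y$ are independent on a dense set. Then
$W\mapsto(W\wedge X,W\wedge Y)$ is an injective linear map from
$\mathcal A$ to the finite-dimensional space $\ker\D\oplus\ker\D$. This
is a contradiction. \hfill$\blacksquare$

\medskip

For $r=1$ we need $\D$ explicitly. The torsion of a $G_2$-structure is
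the endomorphism $T$ of $TM$ defined by $\nabla_a\phi=\iota_{Ta}\psi$.
Put $\theta(a)=\tr\big(b\mapsto a\times Tb\big)$. This 1-form vanishes
exactly when the skew part of $T$ lies in $\g_2$. We use the following
facts from \cite{Br,Kar}.
\begin{itemize}
\item The symmetric part of $T$ vanishes if and only if $d\phi$ is the
product of a 1-form and $\phi$. This 1-form is then a universal
non-zero multiple of $\theta$.
\item In a $G_2$-frame, the $\g_2^\perp$-component of the Levi-Civita
connection form, evaluated on $a$, is a universal multiple of the
vector product with $Ta$.
\end{itemize}

Let $t$ be the unit tangent vector of $S$, and let a prime denote
$\nabla_t$. Let $T_0$ be the endomorphism $X\mapsto(TX)^{0,1}$ of
$N^{0,1}$. Identify $X\wedge Y$ with $V=X\times Y\in N^{1,0}$.

\begin{proposition}\label{explicit}
For all $Z\in N^{0,1}$,
\begin{equation}\label{eq:D}
 g(\D V,Z)=g(V',Z)-\epsilon i\Big(\big(g(Tt,t)+\tr T_0\big)\,g(V,Z)
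 -g(V,T_0Z)\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:det}
 \det\Mon(S)=\exp\Big(\epsilon i\oint_S\big(\tr T+g(Tt,t)\big)\,ds
 -\epsilon\oint_S\theta\Big).
\end{equation}
\end{proposition}

\noindent{\bf Proof:}
For $X,Y,Z\in N^{0,1}$, Claim \ref{types}(a) gives
\begin{align*}
 (\nabla_t\phi)(X,Y,Z)&=\epsilon i\,g(Tt,t)\,\phi(X,Y,Z),\\
 (\nabla_X\phi)(t,Y,Z)&=-\epsilon i\,\phi(T_0X,Y,Z).
\end{align*}
Substitute these into \eqref{eq:nij}, and use
\begin{gather*}
 g(V',Z)=\phi(X',Y,Z)+\phi(X,Y',Z)+(\nabla_t\phi)(X,Y,Z),\\
 \phi(T_0X,Y,Z)+\phi(X,T_0Y,Z)+\phi(X,Y,T_0Z)=\tr T_0\cdot\phi(X,Y,Z).
\end{gather*}
This yields \eqref{eq:D}.

Let $V_1,V_2,V_3$ be independent local solutions of $\D V=0$, and put
$w=\phi(V_1,V_2,V_3)$. The derivative of $\phi$ contributes
$-\epsilon i\,g(Tt,t)$ to $w'/w$. By \eqref{eq:D}, the derivatives of
the $V_j$ contribute $\epsilon i\,(3g(Tt,t)+2\tr T_0)$. Finally,
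$2\tr T_0=\tr T-g(Tt,t)+i\theta(t)$. Integrating $w'/w$ gives
\eqref{eq:det}. \hfill$\blacksquare$

\section{Biholomorphisms of knot spaces}\label{sec:main}

The proof of Theorem \ref{main} runs as follows. Lemma \ref{abelian}
shows that the differential of $\Psi$ respects multiplication by
functions. It therefore matches the points of $S$ with the points of
$\Psi(S)$, and $\Psi$ lifts to the universal knot
\[
 \mathcal C=\{(S,p):\ S\in\Kn(M),\ p\in S\}.
\]
This lift preserves a contact system. We deduce that it preserves the
fibres of the evaluation map $\ev:\mathcal C\to M$, $(S,p)\mapsto p$,
and so descends to $M$. Lemma \ref{conf} then identifies the resulting
map.

\medskip

\noindent{\bf Proof of Theorem \ref{main}. Step 1.}
Fix $S\in U$ and let $S'=\Psi(S)$. The differential of $\Psi$ gives a
linear isomorphism
\[
 A:\Gamma(N^{0,1}S)\to\Gamma(N^{0,1}S'),
\]
and $\Nij(X,Y)=0$ if and only if $\Nij(AX,AY)=0$. For $X\ne0$, the
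tensor $\Nij$ vanishes on the infinite-dimensional space
$C^\infty(S,\C)\cdot X$. Applying Lemma \ref{abelian} to the image of
this space, we obtain
\begin{equation}\label{eq:coll}
 A(fX)\wedge AX=0\qquad\text{for all $f$ and $X$.}
\end{equation}

Fix $p'\in S'$ and $f$. Put $l(X)=(AX)(p')$ and $m(X)=(A(fX))(p')$. The
map $l$ is onto a 3-dimensional space. By \eqref{eq:coll},
$m(X)=c(X)\,l(X)$ for a scalar $c(X)$ whenever $l(X)\ne0$. If $l(X)$
and $l(Y)$ are independent, then $c(X)=c(X+Y)=c(Y)$. Since $l$ has rank
at least 2, it follows that $c$ is constant. Thus $m=cl$ outside
$\ker l$, and hence everywhere.

We have shown that $A(fX)=\alpha(f)\,AX$ for a function $\alpha(f)$ on
$S'$ which does not depend on $X$. This function is smooth, because
$AX$ can be chosen non-zero at any given point. The map
$\alpha:C^\infty(S,\C)\to C^\infty(S',\C)$ is a unital algebra
homomorphism, and the same argument for $A^{-1}$ gives its inverse.
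Therefore $\alpha(f)=f\circ h_S$ for a diffeomorphism $h_S:S'\to S$. In
particular $M$ and $M'$ have the same dimension.

A section which vanishes at $p$ is a finite sum of sections $fX$ with
$f(p)=0$. Consequently
\begin{equation}\label{eq:local}
 X(h_S(p'))=0\iff (d\Psi(X))(p')=0 .
\end{equation}
This holds for real normal fields as well, since $X\mapsto X^{0,1}$
identifies $N$ with $N^{0,1}$.

\medskip

\noindent{\bf Step 2.}
Define $\widehat\Psi:\mathcal C|_U\to\mathcal C'|_{U'}$ by
$\widehat\Psi(S,p)=(\Psi(S),h_S^{-1}(p))$. For $f\in C^\infty(M)$ and a
smooth $(0,1)$-vector field $X$ on $U$, the value $f(h_S(p'))$ is the
ratio of $d\Psi(f|_S\,X)$ to $d\Psi(X)$ at $p'$, wherever the latter is
non-zero. So $h_S(p')$ depends smoothly on $(S',p')$. The same holds
for $\Psi^{-1}$, and hence $\widehat\Psi$ is a diffeomorphism.

Let $\mathcal P\subset T\mathcal C$ consist of the vectors at $(S,p)$
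whose projection to $\Kn(M)$ is a normal field vanishing at $p$.
Equivalently, their image under $d\ev$ is tangent to $S$. By
\eqref{eq:local}, $\widehat\Psi$ maps $\mathcal P$ to $\mathcal P'$. We
claim that it maps $\ker d\ev$ to $\ker d\ev'$.

Near $p$ choose coordinates $(x,u)\in\R^r\times\R^6$ in which the knots
close to $S$ are graphs $u=u(x)$. Then $x^a$, $u^j$ and
$u^j_a=\partial u^j/\partial x^a$ are local functions on $\mathcal C$.
The distribution $\mathcal P$ is the common kernel of the six
independent forms
\[
 \vartheta^j=du^j-\sum_a u^j_a\,dx^a,
 \qquad\text{and}\qquad
 d\vartheta^j=\sum_a dx^a\wedge du^j_a .
\]
Make the same construction on $M'$ and pull it back by $\widehat\Psi$.
The two systems of forms have the same kernel, so $\vartheta'=C\vartheta$
for an invertible matrix function $C$. Hence $d\vartheta'=C\,d\vartheta$
on $\mathcal P$.

The subspace $K=\ker d(\ev'\circ\widehat\Psi)$ has codimension $r$ in
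$\mathcal P$. The forms $dx'$ vanish on $K$. So $d\vartheta'$ vanishes
on $K$, and then so does $d\vartheta$. The map
\[
 (dx^a,du^j_a):\ \mathcal P\to\R^r\oplus\Hom(\R^r,\R^6)
\]
is surjective, so the image of $K$ has dimension at least $6r$. By
Lemma \ref{backlund}, $dx=0$ on $K$. Thus $K\subset\ker d\ev$. Both
spaces have codimension $r$ in $\mathcal P$, so they are equal.

\medskip

\noindent{\bf Step 3.}
Identify a tubular neighbourhood of $S_0$ with its normal bundle. Then
a neighbourhood of $S_0$ in $U$ becomes a convex open set
$O\subset\Gamma(NS_0)$, and $\mathcal C|_O=O\times S_0$, with
$\ev(X,p)=X(p)$. This map has open image and local smooth sections, and
its fibres are convex. By Step 2, $\ev'\circ\widehat\Psi$ is constant on
the fibres. Therefore
\[
 \ev'\circ\widehat\Psi=F\circ\ev
\]
for a smooth map $F$ defined near $S_0$.

For $S\in O$, the restriction of $F$ to $S$ is the diffeomorphism
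$h_S^{-1}$ onto $\Psi(S)$. Hence $d\Psi$ acts on normal fields by $dF$.
In particular $dF$ induces a complex linear isomorphism of the normal
bundles. So $F$ is a local diffeomorphism. It is injective on $S_0$,
and therefore an embedding near $S_0$.

\medskip

\noindent{\bf Step 4.}
Let $q$ be a point close to $S_0$. The tangent planes at $q$ of the
knots $S\in O$ through $q$ form a non-empty open set of oriented
$r$-planes. For each such plane, $dF_q$ is complex linear on the normal
space. By Lemma \ref{conf}, $dF_q$ is a non-zero multiple of an
isomorphism of exceptional structures. Thus $F^*\Phi'=\lambda\Phi$,
with $\lambda>0$ if $r=2$.

Reversing the orientation of a knot replaces $J$ by $-J$, so only one
orientation of $F(S)$ makes $dF$ complex linear. This shows that
$\Psi(S)=F_*S$. If both structures are torsion-free, then
$d\lambda\wedge\Phi=0$. Multiplication by $\Phi$ is injective on
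1-forms, so $\lambda$ is constant. \hfill$\blacksquare$

\medskip

\noindent{\bf Proof of Corollary \ref{global}:}
(i) Let $\mathcal C_0$ be the universal knot over $\Kn_0(M)$. It is
connected. By isotopy extension, $\ev:\mathcal C_0\to M$ is a locally
trivial fibration. It is surjective on fundamental groups, because a
small sphere can be carried along any loop. Its fibres are therefore
connected. By Step 2, $\widehat\Psi$ descends to a map $F:M\to M'$, and
$\widehat\Psi^{-1}$ descends to its inverse. By Step 4, $F$ is
conformal and $\Psi=F_*$.

(ii) Theorem \ref{main} gives a local homothety. Torsion-free
exceptional metrics are Ricci-flat, and hence real analytic. A local
isometry between complete simply connected analytic manifolds extends
to a global one \cite[Ch.~VI]{KN}. After rescaling, the local homothety
therefore extends. The relation $F^*\Phi'=\lambda\Phi$ persists because
both forms are parallel. The converse is clear. \hfill$\blacksquare$

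\section{The Nijenhuis monodromy}\label{sec:mon}

In this section $r=1$. The bundle $Q$ of Lemma \ref{sphere} is defined
over the whole unit sphere bundle of $M$. It carries the connection
$\nabla^Q$ projected from the Levi-Civita connection. Along the tangent
lift $(c,t)$ of a unit speed curve $c$, formula \eqref{eq:D} reads
\begin{equation}\label{eq:DE}
 \D=\nabla^Q_s+E(c,t),
\end{equation}
where $E$ is a smooth endomorphism of $Q$, linear in the torsion. This
makes sense for any immersed closed curve. Such a curve is a
$C^\infty$-limit of knots, and the eigenvalues of the monodromy depend
continuously on the curve. So the conditions on the determinant and on
the moduli of the eigenvalues extend from knots to immersed curves.

\subsection{The holonomy criterion}

\noindent{\bf Proof of Theorem \ref{holonomy}. Step 1.}
If $d\phi=0$, then $T$ is skew and $\theta=0$, so $\det\Mon=1$ by
\eqref{eq:det}. If $T=0$, then moreover $E=0$ and the monodromy is
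unitary. Since the monodromy is conformally invariant, both conditions
are necessary.

Suppose that $\det\Mon=1$ for all knots. By \eqref{eq:det},
$\oint\theta=0$ for all closed curves, so $\theta$ is exact. The
function $q(x,t)=\tr T+g(Tt,t)$ has integral in $2\pi\mathbb Z$ over
every closed curve, hence integral zero over every short one. It is
even in $t$. Take a curve which runs along a short segment and returns
parallel to it, and let first its width and then its length tend to
zero. This gives $q=0$.

So the symmetric part of $T$ equals $-(\tr T)\operatorname{Id}$. Taking
traces shows that it vanishes. Thus $d\phi$ is the product of an exact
1-form and $\phi$, and a positive multiple of $\phi$ is closed. This
proves (i).

\medskip

\noindent{\bf Step 2.}
Now suppose that $\Mon(S)$ is conjugate into $SU(3)$ for every $S$. By
(i) we may assume that $d\phi=0$, so that $T\in\g_2$. Then $g(Tt,t)=0$
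and $\tr T_0=0$, and \eqref{eq:D} gives
\[
 E(x,t)\,V=-\epsilon i\,(TV)^{1,0}.
\]
This endomorphism is \emph{Hermitian} and traceless. We must show that
$T=0$.

Fix $x_0\in M$. Choose a local $G_2$-frame $e(x):\R^7\to T_xM$ in which
the $\g_2$-component of the connection form vanishes at $x_0$. Its
other component, evaluated on $t$, is the vector product with a
multiple of $Tt\in t^\perp$. This has no component from $Q_t$ to $Q_t$,
because $\phi|_{t^\perp}$ has type $(3,0)+(0,3)$. So in this frame
$\nabla^Q_s$ is the connection of Lemma \ref{sphere} along $t(s)$, up to
an error of order $\operatorname{dist}(x,x_0)$ per unit length.

Fix $t_0\in S^6$ and a smooth path from $t_0$ to $-t_0$, with parallel
transport $P:Q_{t_0}\to Q_{-t_0}$. Prolong it until the convex hull of
its image contains $0$ in its interior, and then retrace it. We obtain
a loop $t:\R/\mathbb Z\to S^6$, which we parametrize smoothly, along
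which $Q$ has trivial holonomy. There exist smooth positive functions
$m$ with $\int m\,t\,ds=0$. For such an $m$ and small $\delta>0$,
consider the equation
\[
 \dot x=\delta\,m(s)\,e(x)\,t(s),\qquad x(0)=x_0 .
\]
In coordinates, $x(1)-x_0=O(\delta^2)$. The linear map
$m\mapsto\int m\,t\,ds$ is onto $\R^7$. By the implicit function
theorem, we can change $m$ by $O(\delta)$ so that the solution is a
closed immersed curve. By \eqref{eq:DE}, its monodromy is
\[
 1-\delta H(m)+O(\delta^2),\qquad H(m)=\int m(s)\,E^\sharp(s)\,ds,
\]
where $E^\sharp(s)$ is $E(x_0,t(s))$ transported back to $Q_{t_0}$
along the loop. The matrix $H(m)$ is Hermitian. A non-zero eigenvalue
of $H(m)$ would produce an eigenvalue of the monodromy off the unit
circle. Hence $H(m)=0$.

\medskip

\noindent{\bf Step 3.}
Add to $m$ equal Dirac masses at the two ends of the chosen path from
$t_0$ to $-t_0$. The resulting measure is a weak limit of smooth
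positive functions with $\int m\,t\,ds=0$. Therefore
\[
 E(x_0,t_0)+P^{-1}E(x_0,-t_0)\,P=0 .
\]
The path was arbitrary. By Lemma \ref{sphere}, we may replace $P$ by
$Pk$ for any $k\in SU(3)$. So $E(x_0,t_0)$ commutes with $SU(3)$. Being
traceless, it is zero.

This says that $T(x_0)$ is orthogonal to the stabilizer
$\mathfrak{su}(3)\subset\g_2$ of $t_0$, for every $t_0$. These
stabilizers span a non-zero ideal of $\g_2$, that is, all of it. Hence
$T=0$. \hfill$\blacksquare$

\subsection{Holomorphic families and holomorphic maps}

\noindent{\bf Proof of Theorem \ref{subvar}(i):}
Openness is clear. Suppose that all knots in a non-empty open set $O$
are degenerate. After shrinking $O$, we may assume that $\dim\ker\D$ is
constant on it. Let $c\in O$ be parametrized by arc length, with
curvature vector $\kappa$. Choose a non-zero $v\in\ker\D$ and a non-zero
periodic solution $u$, with values in $Q^*$, of the adjoint equation.
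Neither vanishes anywhere.

Let $c_\sigma$ be a variation of $c$ with normal velocity $X$. Since
the dimension of the kernel is constant, $v$ extends to a smooth family
of solutions of
\[
 \nabla^Q_sv_\sigma+|\dot c_\sigma|\,E\,v_\sigma=0 .
\]
Differentiate in $\sigma$, pair with $u$ and integrate. We get
\[
 \oint\Big\langle u,\big(R(\widehat X,\widehat t\,)
 +\nabla_\sigma(|\dot c_\sigma|E)\big)v\Big\rangle\,ds=0 .
\]
Here $R$ is the curvature of $\nabla^Q$. The vector $\widehat X$ has
horizontal part $X$ and vertical part $(X')^\perp$. The vector
$\widehat t$ has horizontal part $t$ and vertical part $\kappa$.

The only term which contains both $X'$ and $\kappa$ is
$\langle u,R^{\rm v}((X')^\perp,\kappa)v\rangle$, where $R^{\rm v}$ is
the curvature of $Q$ on the fibre $S^6$. Integrate by parts, and
eliminate the derivatives of $u$ and $v$ by their differential
equations. As $X$ is arbitrary, we obtain at every point of $c$ the
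relation
\begin{equation}\label{eq:EL}
 \big\langle u,R^{\rm v}(X,(\kappa')^\perp)\,v\big\rangle
 =\Theta(j^2c,u,v,X)\qquad\text{for all }X\perp t,
\end{equation}
where $\Theta$ is a fixed smooth function and $j^kc$ is the $k$-jet of
$c$.

For non-zero $u,v$, the functional $a\mapsto\langle u,av\rangle$ is not
identically zero on $\mathfrak{su}(3)$. By Lemma \ref{sphere}, for a
suitable $X$ the real or imaginary part of \eqref{eq:EL} is an equation
$f_0(j^3c,u,v)=0$ whose derivative in the highest jet variable is
non-zero. The choice of $X$ can be made smoothly on each member of a
countable open cover of the space of triples $(j^2c,u,v)$ with
$u,v\ne0$.

Differentiate this equation $k$ times along $c$, again eliminating the
derivatives of $u$ and $v$. This gives equations
$f_k(j^{3+k}c,u,v)=0$, each with non-zero derivative in its highest jet
variable. The equations $f_0=\dots=f_{12}=0$ therefore define a
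submanifold of codimension 13 in the space of triples $(j^{15}c,u,v)$.
The pairs $(u,v)$ have real dimension 12. So the projection of this
submanifold to the space of 15-jets of unit speed curves has measure
zero. The jets of all knots in $O$ lie in a countable union of such
projections. But these jets fill an open set, which is a contradiction.
\hfill$\blacksquare$

\medskip

\noindent{\bf Proof of Theorem \ref{subvar}(ii):}
A holomorphic map intertwines the Nijenhuis tensors, and the base of
the family is integrable. So any two $(0,1)$-vectors $X,Y$ tangent to
the family satisfy $\D(X\wedge Y)=0$. By non-degeneracy,
$X\wedge Y=0$. Hence at a point $p\in S_z$, the values of the normal
fields tangent to the family form a complex subspace $\ell\subset N_p$
of dimension at most one.

The differential of the map to $M$ has image $T_pS_z\oplus\ell$. It has
dimension 1 or 3, and in the second case it is associative by Claim
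\ref{types}(c). Near a point of rank 3 the rank is constant, so the
image of a neighbourhood is a submanifold. \hfill$\blacksquare$

\medskip

\noindent{\bf Proof of Theorem \ref{subvar}(iii):}
By (i), it suffices to show that the differential of the map vanishes
at a non-degenerate knot $S$. Let $K\subset\Gamma(N^{0,1})$ be its
kernel. It is closed and of finite codimension. Its annihilator
$\mathcal U$ is a finite-dimensional space of distributions on $S$,
spanned by the components of the differential. For $u\in\mathcal U$,
let $\bar u$ be the conjugate functional on $\Gamma(N^{1,0})$, and put
$w_u=\bar u\circ\D$. The map intertwines the Nijenhuis tensors, so
\begin{equation}\label{eq:w}
 w_u(X\wedge Y)=0\qquad\text{for all }X\in K,\ Y\in\Gamma(N^{0,1}).
\end{equation}

We claim that, for each $p\in S$, no non-zero element of $\mathcal U$
is supported at $p$. Otherwise choose such an element $u$ of the
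largest possible order $k$. The symbol of $\D$ is invertible, so $w_u$
is supported at $p$ and has order $k+1$. For a suitable $Y$, the
functional $X\mapsto w_u(X\wedge Y)$ also has order $k+1$. It is
supported at $p$, and it belongs to $\mathcal U$ by \eqref{eq:w}. This
contradicts the choice of $k$.

It follows that the evaluation $K\to N^{0,1}_p$ is surjective for every
$p$. By a partition of unity, the sections $X\wedge Y$ with $X\in K$
then span $\Gamma(\Lambda^2N^{0,1})$. So $w_u=0$ for all
$u\in\mathcal U$. Since $\D$ is surjective, $\mathcal U=0$, and the
differential vanishes. \hfill$\blacksquare$

\end{document}
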